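\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\0}{\hat{0}}
\newcommand{\1}{\hat{1}}
\newcommand{\co}{\lessdot}

\begin{document}

\title{Supersolvability Without Gradedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graded poset, left modularity is known to be equivalent both to a
labelling condition and to supersolvability. McNamara and Thomas extended
the labelling condition to ungraded posets and asked for a matching
extension of supersolvability. We give one. A finite lattice is left
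modular if and only if it is the image of a trim lattice under a map that
lifts chains and respects the operations defined by the left modular chain.
The same holds for bounded posets, provided that we allow closed subposets
of trim lattices, and we show that this proviso is needed. Replacing trim
lattices by distributive ones gives exactly the graded case. We also show
that the subposet generated by a left modular maximal chain and one further
element can contain any left modular poset as an interval. It need not be a
lattice, even inside a lattice. This answers the remaining questions of
McNamara and Thomas about that subposet.
\end{abstract}

\maketitle

\section{Introduction}

R. Stanley \cite{St} called a finite lattice \emph{supersolvable} if it has
a maximal chain that generates a distributive sublattice with every other
chain. By results of Stanley, L. S.-C. Liu \cite{L} and P. McNamara
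\cite{Mc}, a graded lattice is supersolvable exactly when it is left
modular, and exactly when it has an EL-labelling by permutations. Many
interesting left modular lattices, such as the Tamari lattices \cite{BS},
are not graded. Our aim is to find the form that supersolvability takes
for them.

All posets in this paper are finite and bounded, with least element $\0$
and greatest element $\1$. We write $y \co z$ when $z$ covers $y$. An
integer labelling $\gamma$ of the cover relations is an \emph{EL-labelling}
if each interval has a unique maximal chain with weakly increasing labels,
and this chain comes lexicographically first. Following McNamara and
H. Thomas \cite{MT}, we call it \emph{interpolating} if, whenever
$y \co u \co z$ and $\gamma(y,u) \geq \gamma(u,z)$, the labels on the
increasing chain of $[y,z]$ increase strictly, starting with $\gamma(u,z)$
and ending with $\gamma(y,u)$.

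An element $x$ of a poset $P$ is \emph{viable} if, for all $y \leq z$, the
join $x \vee y$ and the meet $x \wedge z$ exist, the interval $[y,z]$ has a
greatest element below $x \vee y$, and it has a least element above
$x \wedge z$. These two elements are written $(x \vee y) \wedge_y z$ and
$(x \wedge z) \vee^z y$. If they always coincide, then $x$ is \emph{left
modular}. In a lattice this is the usual condition
$(x \vee y) \wedge z = (x \wedge z) \vee y$. A chain is viable, or left
modular, if all its elements are, and $P$ is left modular if it has a left
modular maximal chain. Given a viable maximal chain $M$ and a chain $c$,
let $R_M(c)$ be the smallest subposet that contains $M \cup c$ and is closed
under the two operations above, for $x \in M$. The main results of
\cite{MT} can now be stated as follows.

\begin{theorem}[{\cite[Theorems 2--4]{MT}}]\label{thm:known}
A maximal chain $M$ of a poset $P$ is left modular if and only if it is the
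increasing chain of an interpolating EL-labelling. If $M$ is viable, then
$R_M(c)$ is a distributive lattice for every chain $c$ if and only if $M$
is left modular and $P$ is graded.
\end{theorem}

Only the first half of this theorem applies to ungraded posets. McNamara and
Thomas left the extension of supersolvability as an open problem. They also
asked whether $R_M(c)$ is always a lattice, and whether anything can be
said about it when $P$ is a lattice \cite[Remark 4.3]{MT}. (Their questions
concern a subposet $Q_M(m)$ attached to a maximal chain $m$, and they show
that each $R_M(c)$ is of this form.)

Later work gave new proofs and characterizations in the graded case
\cite{T1,FW}. It also produced an ungraded analogue of distributivity.
Thomas \cite{T2} calls a lattice \emph{trim} if it has a left modular
maximal chain of length $r$, exactly $r$ join-irreducibles and exactly $r$
meet-irreducibles. The graded trim lattices are the distributive ones, and
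intervals of trim lattices are trim. See \cite{TW,Se} for further
developments. The obvious guess is that $R_M(c)$ is always trim, but this
is false.

\begin{example}\label{eg:small}
Order the sets
\[
\emptyset,\ 1,\ 2,\ 4,\ 12,\ 13,\ 23,\ 123,\ 134,\ 234,\ 1234
\]
by inclusion. The result is a lattice $L$ with left modular maximal chain
$M: \emptyset \co 1 \co 12 \co 123 \co 1234$, and $L = R_M(c)$ for the chain
$c: 4 < 234$. It has five join-irreducibles, so it is not trim. However, if
we distinguish the two ways in which $3$ arises, we obtain the trim lattice
\[
\emptyset,\ 1,\ 2,\ 4,\ 12,\ 13',\ 23'',\ 123',\ 123'',\ 123'3'',\
13'4,\ 23''4,\ 123'3''4,
\]
which maps onto $L$ when the primes are erased.
\end{example}

This suggests looking for trim lattices that map onto $P$. To describe the
maps, we must allow a left modular chain to be non-maximal.

\begin{definition}
A \emph{marked poset} is a poset with a sequence
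$\0 = x_0 \leq x_1 \leq \cdots \leq x_n = \1$ of viable elements, its
\emph{marks}. When the marks are left modular, we put
\[
\pi_i(y,z) = (x_i \vee y) \wedge_y z = (x_i \wedge z) \vee^z y
\qquad (y \leq z),
\]
and we call a subposet \emph{closed} if it contains the marks and is closed
under all the $\pi_i$. The marks of a trim lattice will always be chosen from
one left modular maximal chain.
\end{definition}

Since $x_i \vee y = \pi_i(y,\1)$ and $x_i \wedge z = \pi_i(\0,z)$, a closed
subposet again has left modular marks, with the same operations.

\begin{definition}
Let $C$ have left modular marks $\xi_0,\ldots,\xi_n$, and let $P$ have marks
$x_0,\ldots,x_n$. An order-preserving map $f: C \to P$ is an \emph{M-map} if
$f(\xi_i) = x_i$ and
\[
f(\pi_i(s,t)) = (x_i \vee f(s)) \wedge_{f(s)} f(t)
= (x_i \wedge f(t)) \vee^{f(t)} f(s)
\]
for all $i$ and all $s \leq t$. If, in addition, every chain of $P$ is the
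image of a chain of $C$, then $P$ is an \emph{M-image} of $C$.
\end{definition}

The map in Example \ref{eg:small} is of this kind, with $\xi_3 = 123'3''$.
Here is our first main result.

\begin{theorem}\label{thm:lattice}
Let $L$ be a lattice marked by a maximal chain $M$. The following are
equivalent:
\begin{enumerate}
\item $M$ is the increasing chain of an interpolating EL-labelling,
\item $M$ is left modular,
\item $L$ is an M-image of a trim lattice.
\end{enumerate}
The trim lattice can be chosen to be semidistributive.
\end{theorem}

For posets, the statement needs one change.

\begin{theorem}\label{thm:poset}
Let $P$ be a poset marked by a viable maximal chain $M$. The following are
equivalent:
\begin{enumerate}
\item $M$ is the increasing chain of an interpolating EL-labelling,
\item $M$ is left modular,
\item $P$ is an M-image of a closed subposet of a trim lattice.
\end{enumerate}
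\end{theorem}

We propose (3) as the definition of supersolvability for ungraded posets.
In both theorems, $(1) \Leftrightarrow (2)$ is part of Theorem
\ref{thm:known}, and $(3) \Rightarrow (2)$ follows by lifting the chain
$y \leq z$. The new content is $(2) \Rightarrow (3)$. Because
$(3) \Rightarrow (2)$ uses one chain at a time, we could equally follow
Stanley and allow a different trim lattice for each chain of $P$.
Theorem \ref{thm:lattice} is similar in spirit to the result of G. Cz\'edli
and E. T. Schmidt \cite{CS} that the finite semimodular lattices are the
cover-preserving join-homomorphic images of products of chains.

Theorems \ref{thm:lattice} and \ref{thm:poset} are proved in Sections 2 and
3. In Section 4 we show that replacing ``trim'' by ``distributive'' in (3)
recovers the supersolvable posets of \cite{MT}. The last two sections rule
out simpler versions of (3). In Section 5 we prove that every left modular
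poset is an interval in some $R_M(c)$, so that no class of posets closed
under taking intervals can play the role that distributive lattices play in
Theorem \ref{thm:known}, unless it already contains all left modular posets.
In Section 6 we construct a left modular poset that is not an M-image of any
lattice.

\section{Proof of Theorem \ref{thm:lattice}}

We fix $n \geq 1$. After two general lemmas, we describe a family of trim
lattices built by doubling intervals. The heart of the proof is Proposition
\ref{prop:repair}. It starts from a map that respects meets with the marks,
and doubles intervals until the map respects joins with the marks as well.

\begin{lemma}\label{lem:criterion}
Let $x \in P$ have a join and a meet with every element. Then $x$ is left
modular if and only if, for all $y \leq z$, there is exactly one
$w \in [y,z]$ with
\begin{equation}\label{eq:sandwich}
x \wedge z \leq w \leq x \vee y .
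\end{equation}
In that case $w = (x \vee y) \wedge_y z$.
\end{lemma}

\begin{proof}
If $x$ is viable, the solutions of \eqref{eq:sandwich} are the elements
between $(x \wedge z) \vee^z y$ and $(x \vee y) \wedge_y z$. This gives one
direction. Conversely, suppose there is always a unique solution $w(y,z)$.
If $u \in [y,z]$ and $u \leq x \vee y$, then $x \vee u = x \vee y$, so
$u \leq w(u,z) = w(y,z)$. Thus $w(y,z)$ is the greatest element of $[y,z]$
below $x \vee y$. Dually, it is the least element of $[y,z]$ above
$x \wedge z$.
\end{proof}

These two extremal properties show that $\pi_i(y,z)$ is weakly increasing in
each of $i$, $y$ and $z$.

\begin{lemma}\label{lem:mmap}
Let $f: C \to P$ be an order-preserving map between posets with left modular
marks, with $f(\0) = \0$ and $f(\1) = \1$. Suppose that, for all $t$ and $i$,
\[
f(t) \wedge x_i \leq f(t \wedge \xi_i)
\quad\text{and}\quad
f(t \vee \xi_i) \leq f(t) \vee x_i .
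\]
Then $f$ is an M-map.
\end{lemma}

\begin{proof}
Taking $t = \1$ and $t = \0$ gives $f(\xi_i) = x_i$. For $w = \pi_i(s,t)$ we
have $f(w) \in [f(s),f(t)]$ and
\[
f(t) \wedge x_i \leq f(t \wedge \xi_i) \leq f(w) \leq f(s \vee \xi_i)
\leq f(s) \vee x_i .
\]
Now apply Lemma \ref{lem:criterion}.
\end{proof}

We next recall the doubling construction of A. Day \cite{D1,D2}. For an
interval $[j,m]$ of a lattice $T$, let $T'$ be the subposet of
$T \times \{0,1\}$ consisting of
\[
(t,0) \text{ for } t \leq m \text{ or } t \ngeq j,
\qquad\text{and}\qquad
(t,1) \text{ for } t \geq j .
\]
Thus the elements of $[j,m]$ have two lifts and all others have one. The
poset $T'$ is a lattice in which meets are computed componentwise, and the
projection $T' \to T$ is a lattice homomorphism.

Suppose that $T$ has a maximal chain $N$ containing marks
$\xi_0,\ldots,\xi_n$. Let $1 \leq l \leq n$, and suppose that $[j,m]$
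contains an element $z \in \{\xi_{l-1},\xi_l\}$. Give $T'$ the maximal chain
\[
N' = \{(w,0) \mid w \in N,\ w \leq z\} \cup \{(w,1) \mid w \in N,\ w \geq z\}
\]
and the marks $(\xi_a,0)$ for $a < l$ and $(\xi_a,1)$ for $a \geq l$. We
call this \emph{doubling $[j,m]$ in layer $l$}. A \emph{doubled lattice} is
a marked lattice obtained from the one-element lattice by such steps. We
write $\xi_a$ for the marks of any doubled lattice.

\begin{lemma}\label{lem:doubled}
A doubled lattice is semidistributive and trim, and its chain $N$ is left
modular. Moreover,
\begin{equation}\label{eq:star}
\text{if } t \wedge \xi_i \leq s \text{ and } t \leq s \vee \xi_i,
\text{ then } t \leq s .
\end{equation}
\end{lemma}

The first sentence is known \cite{D2,TW,Se}. We recall the short argument
for trimness.

\begin{proof}
Doubling an interval preserves semidistributivity \cite{D2}. In particular,
$s \vee t = s \vee t'$ implies $s \vee t = s \vee (t \wedge t')$.

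Taking least lifts preserves joins, and every element of $T'$ is a least
lift or the join of a least lift with $(j,1)$. So a doubling adds at most
one join-irreducible, and dually at most one meet-irreducible, while it
lengthens $N$ by one. Hence both numbers equal the length of $N$.

An element of a lattice is left modular if and only if no two elements
$s < t$ have the same meet with it and the same join with it
\cite[Theorem 1.4]{LS}. If such a pair existed for $(w,\epsilon) \in N'$,
then by induction it would be $(t,0) < (t,1)$ for some $t \in [j,m]$. If
$\epsilon = 1$, the two meets have different last coordinates. If
$\epsilon = 0$, then $t \vee w \leq m$, and the two joins have different
last coordinates. So $N'$ is left modular.

For \eqref{eq:star}, let $r = s \vee t$. Then $r \leq s \vee \xi_i$, so
$r = s \vee (\xi_i \wedge r)$ by left modularity. Semidistributivity gives
$r = s \vee (\xi_i \wedge t) = s$.
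\end{proof}

An \emph{extension} $\rho: T' \to T$ of a doubled lattice is a composite of
such doublings. It is a lattice homomorphism that preserves the marks. Each
$t \in T$ has a greatest lift $t^\top$, the map $t \mapsto t^\top$ is
order-preserving, and the preimage of an interval is an interval.

For $u \geq \xi_i$, we call $\{t \mid t \vee \xi_i = u\}$ an
\emph{$i$-fibre}. By semidistributivity it is an interval $[p,u]$. If an
extension uses only layers $l \leq i$, then
$t' \vee \xi_i = (\rho(t') \vee \xi_i)^\top$ for all $t' \in T'$. In that
case the preimage of the $i$-fibre with top $u$ is the $i$-fibre with top
$u^\top$.

Now let $L$ be a lattice with marks $x_0,\ldots,x_n$. A map
$\beta: T \to L$ is \emph{meet-compatible} if it is order-preserving and
$\beta(t) \wedge x_a \leq \beta(t \wedge \xi_a)$ for all $t$ and $a$.

\begin{proposition}\label{prop:repair}
Let $T$ be a doubled lattice and $\beta: T \to L$ a meet-compatible map. Let
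$0 \leq i \leq n$, and let $I = [p,u]$ be an $i$-fibre with
$\beta(u) \leq \beta(p) \vee x_i$. Then there is an extension
$\rho: T' \to T$, using only layers $l \leq i$, in which every $t \nleq u$
has a single lift, and there is a meet-compatible map $\beta': T' \to L$
such that
\begin{enumerate}
\item[(a)] $\beta'(t^\top) = \beta(t)$ for all $t \in T$,
\item[(b)] $\beta'(t') \geq \beta(\rho(t') \wedge p)$ for all $t' \in T'$,
\item[(c)] $\beta'(t' \vee \xi_a) \leq \beta'(t') \vee x_a$ for all
$t' \in \rho^{-1}(I)$ and all $a \leq i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $i$. For $i = 0$ we take $T' = T$. For $i \geq 1$, we
first arrange that the $(i-1)$-fibres over $I$ satisfy the hypothesis of
the proposition, and then we treat them one at a time.

\emph{First step.} Let $V = [\0,\xi_i]$ and $V_t = \{j \in V \mid j \leq t\}$.
For each $j \in V$ in turn, double the preimage of $[j,u]$ in layer $i$. The
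result is
\[
T_0 = \{(t,X) \mid X \subseteq V_t, \text{ with equality if } t \nleq u\},
\]
ordered componentwise. Its marks are $(\xi_a,\emptyset)$ for $a < i$ and
$(\xi_a,V)$ for $a \geq i$. Put $q(X) = \beta(p \vee \bigvee X)$ and
\[
\beta_0(t,X) =
\begin{cases}
\beta(t) \wedge (q(X) \vee x_{i-1}) & \text{if } t \leq u,\\
\beta(t) & \text{otherwise.}
\end{cases}
\]
This map is order-preserving, and it satisfies (b) because
$q(X) \geq \beta(p)$. To check (a), let $t \leq u$ and
$s = p \vee (t \wedge \xi_i)$. Then $t \leq u = s \vee \xi_i$, so $t \leq s$
by \eqref{eq:star}. Hence $q(V_t) = \beta(s) \geq \beta(t)$, and
$\beta_0(t,V_t) = \beta(t)$.

We claim that $\beta_0$ is meet-compatible. For $a < i$, the meet of $(t,X)$
with the $a$th mark is $(t \wedge \xi_a,\emptyset)$, and its value is at
least $\beta(t \wedge \xi_a) \wedge x_{i-1} \geq \beta(t) \wedge x_a$. For
$a \geq i$, the meet is $(t \wedge \xi_a,X)$. If $t \leq u$, the required
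inequality follows directly from the one for $\beta$. If $t \nleq u$, then
$(t \wedge \xi_a,X)$ is a greatest lift, and it follows from (a).

The preimage of $I$ in $T_0$ is the disjoint union of the sets
\[
I_X = \{(t,X) \mid p \vee \textstyle\bigvee X \leq t \leq u\},
\qquad X \subseteq V,
\]
and on $I_X$ we have
\begin{equation}\label{eq:band}
q(X) \leq \beta_0 \leq q(X) \vee x_{i-1} .
\end{equation}
For $t \leq u$, the join of $(t,X)$ with the $(i-1)$st mark is
$(t \vee \xi_{i-1},X)$. So each $I_X$ is a union of $(i-1)$-fibres.

\emph{Second step.} List the $(i-1)$-fibres of $T_0$ lying over $I$ as
$[p_k,u_k] \subseteq I_{X_k}$, for $1 \leq k \leq r$, in such a way that
$u_h \nleq u_k$ whenever $h < k$. We construct successive extensions
$T_1,\ldots,T_r$ of $T_0$, using only layers $l \leq i-1$, and
meet-compatible maps $\beta_k: T_k \to L$. Write $\sigma$ for the
projections to $T_0$ and $\rho$ for the projections to $T$. We maintain the
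following conditions:
\begin{enumerate}
\item[(A)] $\beta_k(t^\top) = \beta_0(t)$ for $t \in T_0$,
\item[(B)] $\beta_k(t) \geq \beta(\rho(t) \wedge p)$ for $t \in T_k$,
\item[(C)] $\beta_k(t) \geq q(X)$ whenever $\sigma(t) \in I_X$,
\item[(D)] $\beta_k(t \vee \xi_a) \leq \beta_k(t) \vee x_a$ whenever
$a \leq i-1$ and $\sigma(t) \in [p_h,u_h]$ for some $h \leq k$.
\end{enumerate}
They hold for $k = 0$. Suppose they hold for $k-1$. The preimage of
$[p_k,u_k]$ in $T_{k-1}$ is an $(i-1)$-fibre $[p',u']$ with
$u' = u_k^\top$. By (A), \eqref{eq:band} and (C),
\[
\beta_{k-1}(u') \leq q(X_k) \vee x_{i-1} \leq \beta_{k-1}(p') \vee x_{i-1}.
\]
So the induction hypothesis applies to this fibre, and we let it define
$T_k$ and $\beta_k$. Condition (A) follows from (a). Let $t \in T_k$ lie
over $s \in T_{k-1}$. By (b),
\begin{equation}\label{eq:lower}
\beta_k(t) \geq \beta_{k-1}(s \wedge p') .
\end{equation}
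Since $\rho(p') \geq p$, this gives (B).

If $s \nleq u'$, then $t$ is the only lift of $s$, and
$\beta_k(t) = \beta_{k-1}(s)$ by (a). This proves (C) for such $s$. If
$s \leq u'$ and $\sigma(s) \in I_X$, then $X \subseteq X_k$. Meets in $T_0$
are componentwise, so $\sigma(s \wedge p') = \sigma(s) \wedge p_k$ lies in
$I_X$. Now (C) follows from \eqref{eq:lower}.

For $h = k$, condition (D) is (c). For $h < k$, no element $s$ over
$[p_h,u_h]$ is below $u'$, since otherwise
$u_h = \sigma(s \vee \xi_{i-1}) \leq u_k$. So these elements have single
lifts and keep their values. They form a set closed under joins with
$\xi_a$ for $a \leq i-1$, and therefore (D) persists.

We take $T' = T_r$ and $\beta' = \beta_r$. At every stage, only elements
lying over $[\0,u]$ acquired more than one lift. Conditions (a) and (b)
follow from (A) and (B), and (D) gives (c) for $a < i$. Finally, for
$t' \in \rho^{-1}(I)$, conditions (a) and (b) give
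\[
\beta'(t' \vee \xi_i) \leq \beta(u) \leq \beta(p) \vee x_i
\leq \beta'(t') \vee x_i . \qedhere
\]
\end{proof}

To start the construction we use the following map, which will reappear in
the next two sections. For a poset $P$, let $S$ be the Boolean lattice of
all subsets of $P$. Define $\phi: S \to P$ by
\begin{equation}\label{eq:phi}
\phi(s) =
\begin{cases}
\max(s \cup \{\0\}) & \text{if $s$ is a chain,}\\
\1 & \text{otherwise.}
\end{cases}
\end{equation}
Then $\phi$ preserves order, $\0$ and $\1$. Every chain of $P$ is the image
of a chain of $S$, namely the chain of its nonempty initial segments.

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Suppose that $M: x_0 \co \cdots \co x_n$ is left modular, and define
$\phi: S \to L$ by \eqref{eq:phi}. Repeatedly doubling the whole lattice in
layer $1$ shows that $S$, with marks $\0,\1,\ldots,\1$, is a doubled
lattice. For these marks, $\phi$ is trivially meet-compatible.

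Apply Proposition \ref{prop:repair} with $i = n$ and $I = S$. We obtain a
doubled lattice $T$ and a map $f: T \to L$ satisfying both inequalities of
Lemma \ref{lem:mmap}, with $f(s^\top) = \phi(s)$ for $s \in S$. In
particular $f(\0) = \0$ and $f(\1) = \1$, so $f$ is an M-map. Every chain of
$L$ lifts to $S$, and then to $T$ by $s \mapsto s^\top$. By Lemma
\ref{lem:doubled}, $T$ is trim and semidistributive.
\end{proof}

\section{Proof of Theorem \ref{thm:poset}}

In this section $P$ is a poset with a left modular maximal chain
$x_0 \co \cdots \co x_n$, and $\phi: S \to P$ is given by \eqref{eq:phi}.
The formula for $\beta_0$ above uses meets that may not exist in $P$, so we
argue differently. We consider formal expressions in the operations $\pi_i$,
and use doublings to destroy every inequality between them that fails in
$P$. This is modelled on Day's use of doubling \cite{D1} to enforce the
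condition in P. Whitman's description of free lattices \cite{W}. Our first
lemma ensures that finitely many expressions suffice.

\begin{lemma}\label{lem:finite}
There is a function $g$ with the following property. In any poset with left
modular marks $x_0,\ldots,x_n$, the closure of a set of at most $r$ elements
under $\pi_1,\ldots,\pi_{n-1}$ has at most $g(n,r)$ elements.
\end{lemma}

\begin{proof}
We bound the closure $C$ of a set $A$ under $\pi_h,\ldots,\pi_{n-1}$, by
downward induction on $h$. For $h = n$ there is nothing to prove.

For $i \geq h$ we have $\pi_i(y,z) \leq z$ and
$\pi_i(y,z) \wedge x_h = z \wedge x_h$. Hence each $z \in C$ lies below some
$z^* \in A$ with $z^* \wedge x_h = z \wedge x_h$. So $z \wedge x_h$ takes
at most $r$ values on $C$. List them as $w_1,w_2,\ldots$ in an order
extending that of the poset, and let
$C_k = \{z \in C \mid z \wedge x_h = w_k\}$. Let $A_k$ consist of
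$A \cap C_k$ and all elements $\pi_h(y,z)$ with
$y \in C_1 \cup \cdots \cup C_{k-1}$, $z \in A \cap C_k$ and $y \leq z$. Let
$D_k$ be the closure of $A_k$ under $\pi_{h+1},\ldots,\pi_{n-1}$.

We claim that $C_k \subseteq D_k$. Let $t = \pi_i(y,z) \in C_k$, and assume
the claim for the previously generated elements $y$ and $z$. Then
$z \in C_k$, so $z \in D_k$, and $y \in C_l$ for some $l \leq k$. Put
$y' = \pi_h(y,z)$. By Lemma \ref{lem:criterion}, $y' = y$ if $l = k$, and
$y' = \pi_h(y,z^*) \in A_k$ if $l < k$. In both cases $y' \in D_k$. The same
lemma shows that $t = y'$ if $i = h$ and $t = \pi_i(y',z)$ if $i > h$. This
proves the claim.

Since $|A_k| \leq r + r(|C_1| + \cdots + |C_{k-1}|)$, the induction
hypothesis bounds $|C_1|, |C_2|, \ldots$ in turn.
\end{proof}

Let $T_0 = S \times S$, with marks $\xi_0 = (\0,\0)$, $\xi_n = (\1,\1)$ and
$\xi_i = (\1,\0)$ for $0 < i < n$. This is a doubled lattice, obtained by
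repeatedly doubling everything in layers $1$ and $n$. In it,
\begin{equation}\label{eq:product}
\pi_i((a_1,a_2),(b_1,b_2)) = (b_1,a_2) \qquad (0 < i < n).
\end{equation}

A \emph{term} is an element of $S$, or an expression $\pi_i(a,b)$ where $a$
and $b$ are terms and $0 < i < n$. We evaluate terms in $P$ by sending $s$
to $\phi(s)$. We evaluate them in an extension $T$ of $T_0$ by sending $\0$
to $\0$ and every other $s$ to $(s,s)^\top$. In either case, $\pi_i(a,b)$ is
\emph{defined} if $a$ and $b$ are defined and the value of $a$ is at most
the value of $b$. We write $v_P$ and $v_T$ for the values of a term $v$. If
$T'$ extends $T$ and $v$ is defined in $T'$, then $v$ is defined in $T$ and
$v_{T'}$ projects to $v_T$.

Say that a pair of terms $(v,w)$ is \emph{sound} in $T$ if, whenever both
are defined in $T$ and $v_T \leq w_T$, both are defined in $P$ and
$v_P \leq w_P$. A pair that is sound in $T$ is sound in every extension
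of $T$.

\begin{proposition}\label{prop:sound}
Let $T$ be an extension of $T_0$. Every pair of terms $(v,w)$ is sound in
some extension of $T$.
\end{proposition}

\begin{proof}
We use induction on the total length of $v$ and $w$. There are finitely many
shorter pairs, so after extending $T$ we may assume that all of them are
sound in $T$. We may also assume that $v$ and $w$ are defined in $T$ and
that $v_T \leq w_T$. If $v = \pi_i(a,b)$, then the soundness of $(a,b)$
shows that $v$ is defined in $P$. Likewise $w$ is defined in $P$.

Suppose first that $v$ or $w$ belongs to $S$. By \eqref{eq:product} and
induction, a term that is defined in $P$ and has value $(t_1,t_2)$ in $T_0$
has its value in $P$ between $\phi(t_2)$ and $\phi(t_1)$. Let $(v_1,v_2)$
and $(w_1,w_2)$ be the values of $v$ and $w$ in $T_0$. If $w \in S$, then
$v_P \leq \phi(v_1) \leq \phi(w) = w_P$. If $v \in S$, then
$v_P = \phi(v) \leq \phi(w_2) \leq w_P$.

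Now let $v = \pi_i(a,b)$ and $w = \pi_k(c,d)$, and suppose that $i \leq k$.
The shorter pairs $(a,w)$ and $(v,d)$ are sound, so $a_P \leq w_P$ and
$v_P \leq d_P$. Thus $v_P$ and $w_P$ both lie in $[a_P,d_P]$. Since
$v_P \leq x_k \vee a_P$ and $w_P \geq x_k \wedge d_P$, we get
$v_P \leq \pi_k(a_P,d_P) \leq w_P$.

Finally, suppose that $k < i$. We work in $T$ and omit the subscript $T$.
Put $j = b \wedge \xi_k$ and $m = c \vee \xi_k$. There are three cases.
\begin{itemize}
\item Suppose $b \leq m$. Then $b \leq w \vee \xi_i$ and
$b \wedge \xi_i \leq v \leq w$, so $b \leq w$ by \eqref{eq:star}. As $(b,w)$
is sound, $v_P \leq b_P \leq w_P$.
\item Suppose $j \leq c$. Then $v \wedge \xi_k \leq c$ and
$v \leq w \leq c \vee \xi_k$, so $v \leq c$ by \eqref{eq:star}. As $(v,c)$
is sound, $v_P \leq c_P \leq w_P$.
\item Otherwise, double $[j,m]$ in layer $k+1$ to obtain $T'$. The only
lifts of $b$ and $c$ are $(b,1)$ and $(c,0)$. If $v$ and $w$ are still
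defined in $T'$, then
\[
v_{T'} \geq (b,1) \wedge (\xi_i,1) = (b \wedge \xi_i,1)
\quad\text{and}\quad
w_{T'} \leq (c,0) \vee (\xi_k,0) = (m,0).
\]
So $v_{T'} \nleq w_{T'}$, and $(v,w)$ is vacuously sound in $T'$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poset}]
Let $e = g(n,|S|)$. By Proposition \ref{prop:sound}, there is an extension
$T$ of $T_0$ in which all pairs of terms of depth at most $e+1$ are sound.
It is trim by Lemma \ref{lem:doubled}. Let $C$ be the set of values of all
terms defined in $T$. This is a closed subposet, since
$\xi_i = \pi_i(\0,\1)$. By Lemma \ref{lem:finite} we have $|C| \leq e$, so
every element of $C$ is the value of a term of depth at most $e$.

For such a term $v$, set $f(v_T) = v_P$. Soundness shows that $f: C \to P$
is well-defined and order-preserving, and that the same formula holds for
terms of depth $e+1$. Hence $f$ commutes with each $\pi_i$ and is an M-map.
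Finally, $s \mapsto s_T$ is order-preserving and $f(s_T) = \phi(s)$, so
every chain of $P$ lifts to $C$.
\end{proof}

\section{The graded case}

We now compare our definition of supersolvability with the earlier ones. In
the next theorem, (1) is the definition in \cite{MT}, which agrees with
Stanley's for lattices.

\begin{theorem}\label{thm:graded}
Let $P$ be a poset marked by a viable maximal chain $M$. The following are
equivalent:
\begin{enumerate}
\item $R_M(c)$ is a distributive lattice for every chain $c$,
\item $P$ is an M-image of a distributive lattice,
\item $P$ is an M-image of a closed subposet of a distributive lattice.
\end{enumerate}
\end{theorem}

The proof of $(1) \Rightarrow (2)$ adapts G. Birkhoff's description of the
modular lattice generated by two chains \cite[\S III.7]{Bi}, which is also
the basis of \cite{St,T1,FW}.

\begin{proof}
Assume (1), so that $M$ is left modular by Theorem \ref{thm:known}. With
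$\phi: S \to P$ as in \eqref{eq:phi}, let $D$ be the distributive lattice
of sequences $s_1 \geq \cdots \geq s_n$ in $S$. Let $\xi_a$ consist of $a$
copies of $\1$ followed by $n-a$ copies of $\0$. For $s \in D$, put
$y_i = \phi(s_i)$ and
\[
f(s) = \pi_1(\cdots\pi_{n-2}(\pi_{n-1}(y_n,y_{n-1}),y_{n-2})\cdots,y_1).
\]
The map $f$ is order-preserving, and $f(s_1,\ldots,s_1) = \phi(s_1)$, so
chains lift. The $y_i$ form a chain $c$, and in the distributive lattice
$R_M(c)$ we have $f(s) = \bigvee_i (x_i \wedge y_i)$. Computing in that
lattice,
\[
f(s) \wedge x_a = \bigvee_{i \leq a} (x_i \wedge y_i) = f(s \wedge \xi_a),
\qquad
f(s) \vee x_a = x_a \vee \bigvee_{i > a} (x_i \wedge y_i) = f(s \vee \xi_a).
\]
So (2) follows from Lemma \ref{lem:mmap}. Clearly (2) implies (3).

Assume (3). Then $M$ is left modular, and by Theorem \ref{thm:known} it
suffices to show that $P$ is graded. For $y \leq u \leq z$, the identity
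\begin{equation}\label{eq:assoc}
\pi_{l-1}(\pi_l(y,u),z) = \pi_l(y,\pi_{l-1}(u,z))
\end{equation}
holds in a distributive lattice, and so it holds in $P$. We use the
interpolating labelling $\gamma(y,z) = \min\{i \mid \pi_i(y,z) = z\}$ of
\cite[\S 2]{MT}. The labels on the increasing chain of $[y,z]$ are those $l$
with $\pi_{l-1}(y,z) \neq \pi_l(y,z)$.

Let $y \co u \co z$ with $\gamma(y,u) > \gamma(u,z)$. For $l$ strictly
between these two labels, \eqref{eq:assoc} reads
$\pi_{l-1}(y,z) = \pi_l(y,z)$. So the increasing chain of $[y,z]$ has length
two. Every maximal chain can be turned into $M$ by repeatedly replacing
such a descent with the increasing chain \cite[Lemma 3.1]{MT}. Thus all
maximal chains have length $n$.
\end{proof}

\section{The subposets $R_M(c)$}

We turn to the questions in \cite[Remark 4.3]{MT}. There is one positive
fact. If $M$ is left modular of length $n$, then no chain has more than
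$n+1$ elements \cite[Lemma 3.2]{MT}, and so $|R_M(c)| \leq g(n,n+1)$ by
Lemma \ref{lem:finite}. On the other hand, the intervals of $R_M(c)$ are
completely unrestricted among left modular posets. The result resembles
G. Markowsky's theorem \cite{Ma} that every finite lattice is an interval in
an extremal lattice.

\begin{theorem}\label{thm:universal}
Let $K$ be a poset marked by a left modular maximal chain, and let $K_0$ be
a closed subposet. Then there are a poset $P$ with a left modular maximal
chain $M$, an element $y \in P$, and an identification of $K$ with an
interval of $P$ whose endpoints lie in $M$, such that
$R_M(\{y\}) \cap K = K_0$. If $K$ is a lattice, then so is $P$.
\end{theorem}

We will apply the following construction twice. Let $x_0 \co \cdots \co x_n$
be the marks of $K$. Let $B$ be a distributive lattice with a maximal chain
$b_0 \co \cdots \co b_r$, and let $\psi: B \to K$ be order-preserving with
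$\psi(\0) = \0$. Put
\[
G = \{(\kappa,b) \in K \times B \mid \kappa \geq \psi(b)\}
\quad\text{and}\quad
K[\psi] = B \sqcup G .
\]
The two parts keep their orders, and $b < (\kappa,b')$ exactly when
$b \leq b'$. Writing $\alpha_i = (x_i,b_0)$ and $\omega_k = (x_n,b_k)$, we
mark $K[\psi]$ by the maximal chain
\[
b_0 \co \alpha_0 \co \cdots \co \alpha_n = \omega_0 \co \cdots \co \omega_r .
\]
We identify $K$ with the interval $[\alpha_0,\alpha_n]$.

\begin{lemma}\label{lem:cylinder}
These marks are left modular, and $K[\psi]$ is a lattice if $K$ is. If $K_0$
is closed in $K$ and contains $\psi(B)$, then $K_0[\psi]$ is closed in
$K[\psi]$.
\end{lemma}

\begin{proof}
For an element of $G$, meets and joins with $\alpha_i$ and $\omega_k$ are
computed componentwise. For $b \in B$, let $\bar b = (\psi(b),b)$, the least
element of $G$ above $b$. The joins of $b$ with $\alpha_i$ and $\omega_k$
are those of $\bar b$, while $b \wedge \alpha_i = b_0$ and
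$b \wedge \omega_k = b \wedge b_k$.

We apply Lemma \ref{lem:criterion} to $y \leq z$. If $z \in B$, the unique
solution of \eqref{eq:sandwich} is $y$ for the mark $\alpha_i$, and
$(y \vee b_k) \wedge z$ for the mark $\omega_k$. If $z = (\kappa',b') \in G$,
then every solution lies in $G$. So, replacing $y$ by $\bar y$ if necessary,
we may assume that $y = (\kappa,b) \in G$. The unique solutions in
$K \times B$ are
\[
(\pi_i(\kappa,\kappa'),b) \quad\text{and}\quad
(\kappa',(b \vee b_k) \wedge b')
\]
respectively, and both belong to $G$. This proves left modularity, and the
formulas show that $K_0[\psi]$ is closed.

If $K$ is a lattice, then $G$ is closed under componentwise meets, and
$b \wedge (\kappa,b') = b \wedge b'$. So $K[\psi]$ is a bounded
meet-semilattice, and hence a lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $B$ be the lattice of subsets of $[r] = \{1,\ldots,r\}$, where
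$r = |K_0|$, and let $b_k = [k]$. Let $\psi$ send $\emptyset$ to $\0$, the
singletons bijectively to $K_0$, and all other sets to $\1$. Put
$K' = K[\psi]$. Let $c$ be the chain in $B$ formed by the sets
$c_k = [r] \setminus [k]$, and let $K_0'$ be the closed subposet of $K'$
generated by $c$.

For $Y \subseteq [r]$, the set $Y \cap c_{k-1}$ is either $Y \cap c_k$ or
$((Y \cap c_k) \vee b_k) \wedge c_{k-1}$. By downward induction on $k$, it
follows that $B \subseteq K_0'$. Since
\begin{equation}\label{eq:copy}
(b \vee \alpha_0) \wedge \alpha_n = (\psi(b),b_0),
\end{equation}
we get $K_0 \subseteq K_0'$. Lemma \ref{lem:cylinder} gives
$K_0' \subseteq K_0[\psi]$, and so $K_0' \cap K = K_0$.

Now let $B'$ be a copy of the chain $c$, and let $\psi': B' \to K'$ be the
inclusion. Put $P = K'[\psi']$, with its marks $M$, and let $y$ be the top
element of $B'$. The meets of $y$ with the marks give all of $B'$. By
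\eqref{eq:copy}, applied in $P$, the subposet $R_M(\{y\})$ contains
$c \subseteq K'$, and hence it contains $K_0'$. It is contained in
$K_0'[\psi']$ by Lemma \ref{lem:cylinder}. Therefore
$R_M(\{y\}) \cap K' = K_0'$, and $R_M(\{y\}) \cap K = K_0$.
\end{proof}

Taking $K_0 = K$, we obtain the following.

\begin{corollary}
Every left modular poset is an interval in some $R_M(\{y\})$ with $M$ left
modular. Every left modular lattice is an interval in a lattice generated by
a left modular maximal chain and one further element.
\end{corollary}

\begin{corollary}
The poset $R_M(c)$ need not be a lattice, even when $P$ is a lattice, $M$ is
left modular and $c$ is a single element.
\end{corollary}

\begin{proof}
Let $K$ be the lattice of subsets of $[4]$, with marks $[i]$, and let
$K_0 = K \setminus \{34\}$. If $Y \subseteq Z$ and
$Y \cup (Z \cap [i]) = 34$, then $Y = 34$ or $Z = 34$. So $K_0$ is closed.
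It is not a lattice, since $3$ and $4$ have the two minimal upper bounds
$134$ and $234$. By Theorem \ref{thm:universal}, $K_0$ is an interval in
$R_M(\{y\})$ for some left modular lattice $P$.
\end{proof}

\section{A poset that is not the image of a lattice}

By Theorems \ref{thm:lattice} and \ref{thm:graded}, we can do without closed
subposets if $P$ is a lattice or if $P$ is graded. We finish by showing that
they are needed in general.

\begin{theorem}\label{thm:example}
There is a poset $P$ with $34$ elements and a left modular maximal chain
such that $P$ is not an M-image of any lattice.
\end{theorem}

Let $E = \{2,3\}$, and for $e \in E$ let $\bar e$ be the other element. Let
$K$ be the lattice of subsets of $[3]$, modified by replacing $23$ with two
incomparable copies $c_2$ and $c_3$. Labelling each edge by the number that
it adds gives an interpolating EL-labelling, so the elements $k_i = [i]$
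form a left modular maximal chain of $K$. The subsets
\[
K_\emptyset = K, \qquad K_{\{e\}} = \{e,\ 1e,\ c_e,\ 123\}, \qquad
K_E = \{123\}
\]
are closed under the operations $\pi_i$ of $K$. For $X,Y \subseteq E$, let
$K_{X,Y}$ be $K_Y$ if $X = E$, and the interval $[X \cap Y,X]$ of $K$
otherwise. Note that $K_{X,Y}$ shrinks as $Y$ grows. We define
\[
P = \{(X,\kappa,Y) \mid X,Y \subseteq E,\ \kappa \in K_{X,Y}\},
\]
ordered componentwise. It has $34$ elements. We mark it by the maximal chain
with $x_0 = \0$, $x_7 = \1$ and
\[
x_1 = (2,\emptyset,\emptyset), \qquad
x_{2+i} = (E,k_i,\emptyset) \ \ (0 \leq i \leq 3), \qquad
x_6 = (E,123,2).
\]

\begin{lemma}
This chain is left modular.
\end{lemma}

\begin{proof}
Let $y = (X,\kappa,Y) \in P$ and $X' \supseteq X$. By inspection, $K_{X',Y}$
has a least element $\kappa^{X'}$ above $\kappa$, and
$y^{X'} = (X',\kappa^{X'},Y)$ is the least element of $P$ above $y$ whose
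first coordinate contains $X'$. Meets with the marks are componentwise, and
the joins are
\[
y \vee x_1 = y^{X \cup 2}, \qquad
y \vee x_{2+i} = (E,\kappa^E \vee k_i,Y), \qquad
y \vee x_6 = (E,123,Y \cup 2).
\]
We apply Lemma \ref{lem:criterion} to $y \leq z = (X',\kappa',Y')$.

For $x_6$, the unique solution of \eqref{eq:sandwich} is
$(X',\kappa',(Y \cup 2) \cap Y')$.

For $x_1$, a solution has first coordinate $X'' = X \cup (X' \cap 2)$ and
lies between $y^{X''}$ and $y^{X \cup 2}$. The element $y^{X''}$ is a
solution. A second one could only be $(3,3,Y)$, with $y = (3,\emptyset,Y)$
and $3 \notin Y$. But this element is not below $y \vee x_1 = (E,Y,Y)$.

For $x_{2+i}$, the solutions are the triples $(X',\lambda,Y) \in P$ with
\[
\kappa^{X'} \leq \lambda \leq \kappa'
\quad\text{and}\quad
\kappa' \wedge k_i \leq \lambda \leq \kappa^E \vee k_i .
\]
If $X' = E$, the unique choice is $\lambda = \pi_i(\kappa^E,\kappa')$,
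computed in $K$. If $\kappa^{X'} = \kappa'$, it is $\lambda = \kappa'$. In
the remaining case, $X' = \{e\}$, $e \notin Y$, $\kappa = \emptyset$,
$\kappa' = e$ and $\kappa^E = Y$. Then $\lambda = \emptyset$ works exactly
when $i < e$, and $\lambda = e$ works exactly when $i \geq e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Suppose that $P$ is an M-image of a lattice $T$, under a map $f$. Choose
$y_3 \leq s \leq z_3$ in $T$ mapping to the chain
\[
(\emptyset,\emptyset,3) < (\emptyset,\emptyset,E) < (3,3,E),
\]
and put $y_2 = s \wedge \xi_6$ and $z_2 = s \vee \xi_1$. For $e \in E$ we
then have $y_e \leq s \leq z_e$, with $f(y_e) = (\emptyset,\emptyset,e)$ and
$f(z_e) = (e,e,E)$. Define
\[
g_e = \xi_5 \wedge \pi_2(y_e,z_e)
\quad\text{and}\quad
h_e = \xi_2 \vee \pi_5(y_e,z_{\bar e}).
\]
In $T$ we have
\[
g_e \leq \xi_2 \vee y_e \leq h_e
\quad\text{and}\quad
g_e \leq \xi_5 \wedge z_e \leq h_{\bar e}.
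\]
So $g_2 \vee g_3$ lies below both $h_2$ and $h_3$. The formulas in the
preceding proof give $f(g_e) = (e,e,\emptyset)$ and $f(h_e) = (E,c_e,e)$.
Hence the middle coordinate of $f(g_2 \vee g_3)$ lies above $2$ and $3$, and
below $c_2$ and $c_3$. No element of $K$ does so.
\end{proof}

\end{document}
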